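\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Main Theorem}
\newtheorem*{que}{Main Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ins}{ins}

\begin{document}

\title{Extending maximal subgroups to branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	This note gives a short proof of Petschick's embedding theorem, which produces finitely generated branch groups with uncountably many maximal subgroups. The proof requires no perfect quotients and applies to normal maximal subgroups as well.
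\end{abstract}

\maketitle

\section{Introduction}

The maximal subgroups of the best known periodic branch groups all have finite index, by the work of Pervova~\cite{Per05}. Bondarenko~\cite{Bon10} showed that this fails for other finitely generated branch groups, and explicit maximal subgroups of infinite index were later found by Francoeur and Garrido~\cite{FG18} and by Garciarena and Petschick~\cite{GP24}. The groups of Francoeur and Garrido have only countably many maximal subgroups, which leads to the following problem of Grigorchuk, cf.~\cite{GV24,Pet25}.

\begin{que}
	Can the set of maximal subgroups of a finitely generated branch group be uncountable?
\end{que}

Petschick~\cite{Pet25} answered this in the affirmative. He embedded every countably based residually-(finite perfect) group~$G$ into a layered branch group~$\Gamma$, finitely generated if $G$ is, in such a way that the non-normal maximal subgroups of~$G$ inject into the maximal subgroups of~$\Gamma$. The purpose of this note is to give a simpler proof of his theorem, in the following stronger form.

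\begin{thm}
	Every countably based residually finite group $G$ is a subgroup of a layered branch group $\Gamma$ with the following property: for each maximal subgroup $M$ of~$G$ there is a maximal subgroup $\widehat M$ of $\Gamma$ with $\widehat M \cap G = M$. In particular, $M \mapsto \widehat M$ is injective. If $G$ is generated by $d$ elements, then $\Gamma$ is generated by $d+4$ elements.
\end{thm}

The proof in~\cite{Pet25} builds the tree from a theorem of Gasch\"utz and It\^o, determines the nuclear sequences of generalised spinal groups by a length reduction argument, and uses these to show that certain subgroups $\Delta(M)$ are proper and maximal. None of these steps is needed here. We only check that $\Delta(M) \cap G = M$, which is seen by following sections along a single ray. Since $\Delta(M)$ and one further element of~$G$ generate~$\Gamma$, Zorn's lemma does the rest. Apart from Zorn's lemma, the proof uses only that finite alternating groups of degree at least five are perfect and $2$-generated.

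The construction itself is not new. The group $\Gamma$ is a variant of the groups of Kionke and Schesler~\cite[Section~2]{KS24}, and Proposition~\ref{prop:layered} is the commutator argument of Grigorchuk~\cite[Theorem~4]{Gri00} and Segal~\cite[Lemma~4]{Seg01}, which is also used in~\cite{KS24,Pet25}. The subgroups $\Delta(M)$ are modelled on those of~\cite{Pet25}, where a remark sketches how an auxiliary free group removes the need for perfect quotients when $M$ is non-normal. Lemma~\ref{lem:rays} is an instance of the familiar passage to germs, compare~\cite{BHM24}. Finally, Bondarenko~\cite{Bon10} already obtained a maximal subgroup by enlarging the group of finitary elements. The contribution of this note is to prescribe the intersection with $G$ during such an enlargement, which makes an analysis of the overgroups of $\Delta(M)$ unnecessary.

The last section, which is not needed for the Main Theorem, recovers the explicit description of $\widehat M$ for non-normal~$M$.

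\section{Generalities on rooted trees}

\subsection*{Conventions}

Maps act on the right, $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$. The set $\N$ contains~$0$. A group is \emph{countably based residually finite} if it embeds into a direct product of countably many finite groups. Equivalently, it has a descending chain $N_0 \geq N_1 \geq \cdots$ of normal subgroups of finite index with trivial intersection. The groups considered in~\cite{Pet25} are the subdirect products of countably many finite perfect groups, so they belong to this class. So does every countable residually finite group.

\subsection*{Trees and sections}

Let $(X_n)_{n \in \N}$ be a sequence of finite sets with at least two elements each. Denote by $T_n$ the rooted tree of all finite words $x_n x_{n+1} \dots x_{n+j-1}$ with $j \in \N$ and $x_i \in X_i$. The words of length~$j$ form its \emph{$j$th layer}. A \emph{ray} is the sequence $(v_j)_{j \in \N}$ of prefixes of an infinite word, where $v_j$ has length~$j$.

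Let $\gamma \in \Aut(T_n)$ and let $v$ be a vertex of length $j$. The \emph{section} $\gamma|_v \in \Aut(T_{n+j})$ is defined by $(vw).\gamma = (v.\gamma)(w.\gamma|_v)$. For $\alpha \in \Aut(T_{n+j})$, the \emph{insertion} $\ins_v(\alpha) \in \Aut(T_n)$ sends $vw$ to $v(w.\alpha)$ and fixes all words that do not begin with~$v$. Insertions at distinct vertices of one layer commute, and
\begin{equation}\label{eq:rules}
	(\gamma\delta)|_v = \gamma|_v \, \delta|_{v.\gamma},
	\qquad
	\ins_v(\alpha)^\gamma = \ins_{v.\gamma}\bigl(\alpha^{\gamma|_v}\bigr).
\end{equation}

We let $\Sym(X_n)$ act on $T_n$ by changing only the first letter, and call these automorphisms \emph{rooted}. For $A \leq \Sym(X_n)$ and $D \leq \Aut(T_{n+1})$, the wreath product $D \wr A \leq \Aut(T_n)$ consists of the automorphisms that act on the first layer as an element of $A$ and have all their first layer sections in~$D$. If $A$ is transitive, then $D \wr A$ is generated by $A$ and $\ins_x(D)$ for any one $x \in X_n$.

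\subsection*{Branch groups}

A group $\Gamma \leq \Aut(T_0)$ is a \emph{branch group} if, for each layer, it acts transitively on that layer and the insertions at that layer which belong to $\Gamma$ generate a subgroup of finite index. It is \emph{layered} if $\ins_v(\gamma|_v) \in \Gamma$ for all $\gamma \in \Gamma$ and all vertices~$v$.

\section{Proof of the Main Theorem}

Fix a chain $N_0 \geq N_1 \geq \cdots$ of normal subgroups of finite index in $G$ with trivial intersection. Let $X_n$ be the disjoint union of six copies of $G/N_n$, name its elements $0, 1, 2, \dots$, and put $A_n = \Alt(X_n)$. Right multiplication gives a homomorphism $\pi_n \colon G \to A_n$ with kernel~$N_n$. Let $F$ be free of rank two, and choose epimorphisms $\rho_n \colon F \to A_n$.

Let $k = (g,f) \in G \times F$ act on the words of $T_n$ by the following rule. Find the first non-zero letter. If it is~$1$, apply $g$ to the next letter, and if it is~$2$, apply $f$ to the next letter, by means of the appropriate map $\pi_m$ or~$\rho_m$. In all other cases, or if there is no such letter, do nothing. This defines a homomorphism $k \mapsto k_n$ from $G \times F$ to $\Aut(T_n)$, and
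\begin{equation}\label{eq:recursion}
	k_n = \ins_0(k_{n+1}) \, \ins_1(g.\pi_{n+1}) \, \ins_2(f.\rho_{n+1}).
\end{equation}
The automorphism $k_n$ determines $g.\pi_m$ for all $m > n$, and $\bigcap_{m > n} N_m = 1$. Hence, for every $n \in \N$,
\begin{equation}\label{eq:faithful}
	(g,f)_n = (g',f')_n \quad\text{implies}\quad g = g'.
\end{equation}
Regarding $G$ and $F$ as subgroups of $G \times F$, we may thus identify each $g \in G$ with $g_0 \in \Aut(T_0)$. For $H \leq G$ put
\[
	\Delta_n(H) = \langle A_n \cup (H \times F)_n \rangle \leq \Aut(T_n),
	\qquad
	\Delta(H) = \Delta_0(H),
	\qquad
	\Gamma = \Delta(G).
\]
Then $G \leq \Gamma$, and $\Gamma$ is generated by $G$ together with two generators each of $A_0$ and~$F$.

\begin{proposition}\label{prop:layered}
	For all $H \leq G$ and $n \in \N$ we have $\Delta_n(H) = \Delta_{n+1}(H) \wr A_n$. In particular, $\Delta(H)$ is a layered branch group.
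\end{proposition}

\begin{proof}
	The inclusion `$\leq$' follows from~\eqref{eq:recursion}. For the converse, let $s = (0\;3\;4) \in A_n$ and $e, f \in F$. Then
	\[
		e_n = \ins_0(e_{n+1}) \ins_2(e.\rho_{n+1})
		\quad\text{and}\quad
		f_n^{\,s} = \ins_3(f_{n+1}) \ins_2(f.\rho_{n+1}),
	\]
	so $[e_n, f_n^{\,s}] = \ins_2([e,f].\rho_{n+1})$. Since $F.\rho_{n+1} = A_{n+1}$ is perfect, $\Delta_n(H)$ contains $\ins_2(A_{n+1})$, and hence its $A_n$-conjugates $\ins_x(A_{n+1})$ for all $x \in X_n$. By~\eqref{eq:recursion}, it then contains $\ins_0(k_{n+1})$ for all $k \in H \times F$. Thus it contains $\ins_0(\Delta_{n+1}(H))$ and~$A_n$, which generate the wreath product.

	Iterating, we obtain
	\begin{equation}\label{eq:iterated}
		\Delta(H) = \Delta_n(H) \wr W_n,
		\quad\text{where } W_n = A_{n-1} \wr \dots \wr A_0
	\end{equation}
	is finite and transitive on the $n$th layer. All sections of $\Delta(H)$ at this layer lie in $\Delta_n(H)$, and the insertions of $\Delta_n(H)$ generate the base group, which has index~$|W_n|$. So $\Delta(H)$ is a layered branch group.
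\end{proof}

\begin{lemma}\label{lem:rays}
	Let $H \leq G$ and $\gamma \in \Delta(H)$. For every ray $(v_n)_{n \in \N}$ in $T_0$, we have $\gamma|_{v_n} \in (H \times F)_n$ for all sufficiently large~$n$. Consequently, $\Delta(H) \cap G = H$.
\end{lemma}

\begin{proof}
	Automorphisms map rays to rays, so by~\eqref{eq:rules} the stated property passes to products. It remains to check it for the elements of $A_0$ and of $(H \times F)_0$. The sections of an element of $A_0$ are eventually trivial along every ray. The sections of $k_0$ are the elements~$k_n$ along the ray $(0^n)_{n \in \N}$, and are eventually trivial along every other ray. This proves the first claim.

	If $g \in \Delta(H) \cap G$, then $g_n = g|_{0^n} \in (H \times F)_n$ for some~$n$, so $g \in H$ by~\eqref{eq:faithful}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
	By Proposition~\ref{prop:layered}, $\Gamma$ is a layered branch group, and the bound on its number of generators was noted above. Let $M$ be a maximal subgroup of~$G$ and pick $g \in G \smallsetminus M$. Then $g \notin \Delta(M)$ by Lemma~\ref{lem:rays}. By Zorn's lemma, there is a subgroup $\widehat M \leq \Gamma$ that is maximal subject to containing $\Delta(M)$ and omitting~$g$. Any strictly larger subgroup contains both $\Delta(M)$ and $\langle M, g \rangle = G$, and hence equals~$\Gamma$. So $\widehat M$ is a maximal subgroup of~$\Gamma$. Finally, $\widehat M \cap G$ contains $M$ and omits~$g$, so it equals~$M$.
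\end{proof}

The answer to the Main Question follows by taking $G$ to be free. We include the well-known count of maximal subgroups that this requires.

\begin{corollary}[cf.~\cite{Pet25}]
	Some finitely generated branch group has $2^{\aleph_0}$ maximal subgroups.
\end{corollary}

\begin{proof}
	The free group $G$ on $a, b, c$ is residually finite. For $\tau \in \Sym(\Z)$, let $a$, $b$ and $c$ act on $\Z$ as $i \mapsto i+1$, as $(0\;1)$ and as~$\tau$, respectively. The image of $G$ contains all transpositions, so the action is primitive and the stabiliser $M_\tau$ of $0$ is maximal. It determines $\tau$, because $a^i c a^{-j} \in M_\tau$ if and only if $i.\tau = j$. Hence $G$ has $2^{\aleph_0}$ maximal subgroups, and by the Main Theorem so does the countable group~$\Gamma$.
\end{proof}

\section{A complement and a question}

The maximal subgroups in~\cite{Pet25} are given explicitly. This feature is not lost: for non-normal $M$, the appeal to Zorn's lemma returns $\Delta(M)$ itself. The conjugation step in the following proof is taken from~\cite{Pet25}.

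\begin{proposition}
	If $M$ is a non-normal maximal subgroup of $G$, then $\Delta(M)$ is a maximal subgroup of infinite index in $\Gamma$. In particular, $\widehat M = \Delta(M)$.
\end{proposition}

\begin{proof}
	The subgroup $\Delta(M)$ is proper by Lemma~\ref{lem:rays}. By~\eqref{eq:iterated}, it follows that $\Delta_n(M) \neq \Delta_n(G)$ for every~$n$, and that the index of $\Delta(M)$ is at least $2^{|X_0| \cdots |X_{n-1}|}$. So the index is infinite.

	Let $\gamma \in \Gamma \smallsetminus \Delta(M)$ and $\Lambda = \langle \Delta(M), \gamma \rangle$. By Proposition~\ref{prop:layered}, every element of $\Delta_n(G) \smallsetminus \Delta_n(M)$ has a first layer section in $\Delta_{n+1}(G) \smallsetminus \Delta_{n+1}(M)$. Hence there is a ray $(v_n)_{n \in \N}$ with $\gamma|_{v_n} \notin \Delta_n(M)$ for all~$n$. Lemma~\ref{lem:rays}, applied with $H = G$, yields a vertex $v = v_n$ with $\gamma|_v = (g,f)_n$, where necessarily $g \notin M$. Multiplying $\gamma$ on the right by an element of $W_n \leq \Delta(M)$ does not change this section, so we may assume that $\gamma$ fixes~$v$.

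	Now $\Lambda$ contains $\ins_v(\Delta_n(M))$ by~\eqref{eq:iterated}, and therefore $\ins_v(M_n)^\gamma = \ins_v((M^g)_n)$. Since $M$ is maximal and not normal, it is self-normalising, so $\langle M, M^g \rangle = G$. Thus $\Lambda$ contains $\ins_v(\Delta_n(G))$ as well as $W_n$, and $\Lambda = \Gamma$ by~\eqref{eq:iterated}.
\end{proof}

The hypothesis of the Main Theorem cannot be weakened, since the layer stabilisers show that every subgroup of $\Aut(T_0)$ is countably based residually finite. On the other hand, the sets $X_n$ have unbounded size whenever $G$ is infinite, so the present argument does not address the following problem from~\cite{Pet25}.

\begin{question}
	Is the answer to the Main Question still positive if the tree is required to be regular?
\end{question}

\end{document}
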